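# A covariant 3-momentum regularization of the in-medium integrals with any number of fermion lines, with applications to meson propagation and cross sections in the Nambu–Jona-Lasinio model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the 3-momentum cutoff of the Nambu–Jona-Lasinio (NJL) model to nonzero external 3-momenta, for any number of fermion lines with unequal masses, at finite temperature and chemical potentials. Among regulators that do not depend on the masses, the energies or the state of the medium, exactly one extension is Lorentz invariant in the vacuum. We call it the 3-momentum slab regularization. Like the sphere intersection regularization, it leaves the thermodynamics and the meson masses unchanged and preserves particle-antiparticle symmetry. It also satisfies the chiral Ward identities and gives static correlators that are analytic in the momentum. We reduce the two and three fermion line integrals to single integrals of elementary functions. We show that the sphere intersection contains a spurious term linear in the external momentum, which gives slow pions a group velocity above $4c$ and puts a square-root cusp in quark-quark cross sections at threshold. Both effects are absent in the new scheme. Its loop momentum weight is not positive, and we prove that no positive weight has the same symmetries.

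## I. Introduction

Calculations in the NJL model [1,2] are built from one loop integrals with one, two and three fermion lines, denoted $A$, $B_0$ and $C_0$ [3]. They determine the condensates, the meson propagators and the three-meson vertices. In a medium they are most often regularized by restricting the loop 3-momentum to $|\boldsymbol p|<\Lambda$ [3,4]. This rule is unambiguous when the external 3-momenta vanish. Otherwise the result depends on how the momentum is routed, and the usual choice makes the cross sections for $us\to us$ and $su\to su$ differ [5,6].

Câmara Pereira, Moreira, Costa and Providência [6] removed this asymmetry by imposing the cutoff on every line, so that the loop runs over an intersection of spheres. Their scheme agrees with the usual one at zero external 3-momentum and is particle-antiparticle symmetric. They evaluated $A$ and $B_0$ and left $C_0$ open.

Other difficulties of the cutoff at finite momentum are known. Static correlators oscillate instead of being screened [7]. Surface terms separate the Lifshitz point from the tricritical point [8,9]. A fixed cutoff on the dispersion integral distorts the pion dispersion relation even in the vacuum [10].

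The available remedies are partial. In the vacuum, $B_0$ can be computed at rest and then boosted, which is equivalent to an invariant mass cutoff [1,11]. This determines neither the integral in a medium nor $C_0$, whose external momenta have no common rest frame. The standard Pauli–Villars and proper time schemes are covariant, but they change the thermodynamics and require new parameters. The medium separation scheme, recently applied to the static two-point function [12], takes the cutoff out of the medium terms.

In this work we show that Lorentz invariance in the vacuum fixes the extension of the 3-momentum cutoff uniquely, for every number of lines and every temperature and chemical potential. The resulting scheme has both properties established in Ref. [6] and none of the difficulties just listed.

The closest earlier idea is the operator cutoff of Oleszczuk [13] and Liao [14]. They found proper time kernels that reproduce a $d$-dimensional momentum cutoff in $d$ dimensions for constant fields, and Liao showed that the agreement is lost in the derivative terms. The functions $\rho$ and $g$ below are Liao's functions for $d=3$. We use them in four dimensions, where the agreement with the 3-momentum cutoff turns out to be exact for arbitrary time dependence. To our knowledge this equivalence, the uniqueness result, the in-medium formulas and the obstruction to positivity are new.

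Section II contains the definition of the scheme, its uniqueness and its symmetries. Sections III and IV evaluate $B_0$ and $C_0$. Section V compares the scheme with the sphere intersection for the pion and for quark-quark scattering, and Section VI concludes. Two appendices supply the technical steps.

## II. The $N$ fermion line integrals and their regularization

### A. Definitions

Let line $a=1,\dots,N$ have mass $M_a>0$, chemical potential $\mu_a$ and momentum $p-k_a$, where $k_{a0}=i\nu_a$ is a bosonic Matsubara frequency. With $\omega_n=(2n+1)\pi T$, we define

$$
I_N=16\pi^2T\sum_n\int\frac{d^3p}{(2\pi)^3}\prod_{a=1}^N\frac1{D_a},\qquad
D_a=(\omega_n-\nu_a-i\mu_a)^2+(\boldsymbol p-\boldsymbol k_a)^2+M_a^2 . \tag{1}
$$

Then $A=-I_1$, $B_0=I_2$ and $C_0=-I_3$. We take $T>0$ and treat $T=0$ as a limit. Since $\omega_n-\nu_a\neq0$, no $D_a$ lies on $(-\infty,0]$.

For two lines of flavors $i,j$, the external momentum is $(k_0,\boldsymbol k)$, and we write $k=|\boldsymbol k|$ and $\lambda=k_0+\mu_i-\mu_j$. The scalar and pseudoscalar polarization functions are [6]

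$$
\Pi^{S|P}_{ij}=-\frac{N_c}{8\pi^2}\Big\{\mathcal A_i+\mathcal A_j+\big[(M_i\pm M_j)^2-\lambda^2+k^2\big]B_0\Big\}. \tag{2}
$$

Here $\mathcal A$ is the one line integral with the regularization inherited from the two line loop. The gap equations contain instead

$$
A=-4\int_0^\Lambda dp\,\frac{p^2}{E}\,\mathcal F,\qquad
\mathcal F=\frac12\sum_{\eta=\pm1}\mathcal F_\eta,\qquad
\mathcal F_\eta[E,\mu]=\tanh\frac{E-\eta\mu}{2T}, \tag{3}
$$

with $E=\sqrt{p^2+M^2}$. We also use $E_\Lambda=\sqrt{\Lambda^2+M^2}$.

Euclidean quark propagators whose momenta differ by $K$ obey $(i\gamma\cdot K+M_i+M_j)\gamma_5=S_i^{-1}\gamma_5+\gamma_5S_j^{-1}$. Inserted in a loop with a pseudoscalar vertex, this leaves two tadpoles. The Ward identity of the local axial current requires them to equal the condensates:

$$
M_i\mathcal A_i+M_j\mathcal A_j=M_iA_i+M_jA_j . \tag{4}
$$

We now specify the regularizations to be compared. For $|\mu_a|<\pi T$, and in the vacuum, $\operatorname{Re}D_a>0$. We call a regularization *admissible* if it amounts to the replacement

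$$
\prod_a\frac1{D_a}\ \to\ \int_0^\infty d^N\alpha\;R_N(\alpha_1,\dots,\alpha_N;\boldsymbol k_1,\dots,\boldsymbol k_N)\,e^{-\sum_a\alpha_aD_a}. \tag{5}
$$

The factor $R_N$ must be continuous in the $\alpha_a$, make the integral absolutely convergent, and be independent of the masses, the frequencies, $T$ and the $\mu_a$. Larger $\mu_a$ are reached by analytic continuation. Independence of the masses is natural because they are dynamical fields in the NJL model.

This class contains the mass-independent weights $w$ on the loop 3-momentum, sharp or smooth and of either sign. For these, with $\alpha=\sum_a\alpha_a$ and $\bar{\boldsymbol k}=\sum_a\alpha_a\boldsymbol k_a/\alpha$, one has $R_N=(\alpha/\pi)^{3/2}\int d^3p\,w\,e^{-\alpha(\boldsymbol p-\bar{\boldsymbol k})^2}$. The sphere intersection is the case $w=\prod_a\theta(\Lambda-|\boldsymbol p-\boldsymbol k_a|)$. Proper time regulators, and Pauli–Villars regulators that shift all $M_a^2$ equally, are also admissible.

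### B. The sphere intersection at small external momentum

Let $X$ be any of $\mathcal A$, $B_0$ and $\Pi^{S|P}$ in the sphere intersection scheme. Take $k_0$ to be a Matsubara frequency, or a real energy below threshold in the vacuum. Then

$$
X[k_0,k]=\Big(1-\frac k4\,\frac{\partial}{\partial\Lambda}\Big)X[k_0,0]+O(k^2), \tag{6}
$$

where the derivative is taken at fixed masses.

To see this, put $\boldsymbol p=\boldsymbol P+\boldsymbol k/2$. The region is symmetric under $\boldsymbol P\to-\boldsymbol P$, and its boundary is $P=\Lambda-\tfrac12k|\cos\theta|+O(k^2)$. After the frequency sum the integrand is smooth and rotation invariant, so it has the form $F_0(P)+\boldsymbol k\cdot\boldsymbol P\,F_1(P)+O(k^2)$. The second term integrates to zero. The angular mean of $\tfrac12|\cos\theta|$ is $\tfrac14$, which gives Eq. (6).

Terms linear in $|\boldsymbol k|$ are familiar from sharp cutoffs in the renormalization group [15]. Here they break Lorentz invariance at first order in $k/\Lambda$. They also violate Eq. (4), since

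$$
\mathcal A-A=\frac{\Lambda^2}{E_\Lambda}\,\mathcal F[E_\Lambda,\mu]\;k+O(k^2). \tag{7}
$$

### C. The 3-momentum slab regularization

Our main result is the following. *For each $N$, exactly one admissible regularization is Lorentz invariant in the vacuum and reduces there to the cutoff $|\boldsymbol p|<\Lambda$ when all $\boldsymbol k_a=0$. It is*

$$
R_N=\rho(\alpha\Lambda^2),\qquad \rho(x)=\frac{2}{\sqrt\pi}\int_0^x dy\,\sqrt y\,e^{-y}. \tag{8}
$$

As shown in Appendix A, Eq. (8) is equivalent to the replacement

$$
\prod_a\frac1{D_a}\ \to\ g_N=\sum_a\frac{g(D_a)}{\prod_{b\neq a}(D_b-D_a)},\qquad
g(D)=\frac1D\Big(1+\frac{D}{\Lambda^2}\Big)^{-3/2}, \tag{9}
$$

which is valid for all chemical potentials. The name of the scheme is explained in Section III A. For all $N$, $T>0$ and $\mu_a$, it has these properties:

1. The integrals converge absolutely. At Matsubara frequencies they are analytic in the masses, the chemical potentials and the components of the $\boldsymbol k_a$.
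2. When all $\boldsymbol k_a=0$, they equal the integrals with the usual cutoff, for all external frequencies.
3. They are invariant under a common shift of the $k_a$, under permutations of the lines, and under $(k_a,\mu_a)\to(-k_a,-\mu_a)$.
4. They derive from an action with local chiral symmetry, and $\mathcal A=A$.

Property 3 contains the particle-antiparticle symmetry,

$$
B_0[M_i,M_j,\mu_i,\mu_j,k_0]=B_0[M_j,M_i,\mu_j,\mu_i,-k_0]=B_0[M_i,M_j,-\mu_i,-\mu_j,-k_0]. \tag{10}
$$

We first prove uniqueness. In the vacuum, Lorentz invariance is invariance under simultaneous $O(4)$ rotations of the Euclidean vectors $Q_a=(\nu_a,\boldsymbol k_a)$. The Gaussian loop integration gives

$$
I_N=\int_0^\infty\frac{d^N\alpha}{\alpha^2}\,R_N\,
\exp\Big[-\sum_a\alpha_aM_a^2-\frac1\alpha\sum_{a<b}\alpha_a\alpha_b(Q_a-Q_b)^2\Big]. \tag{11}
$$

This is a Laplace transform with respect to the $N$ variables $M_a^2$, and the exponential is $O(4)$ invariant. The Laplace transform is injective, so $I_N$ is invariant for all masses if and only if $R_N$ is invariant.

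Since $R_N$ does not depend on the frequencies, we may set all $\nu_a=0$. We then rotate the third axis into the time axis. This removes the third component of every $\boldsymbol k_a$ and leaves $R_N$ unchanged. We set the frequencies to zero again and repeat the step with the other two axes. Hence $R_N$ equals its value at $\boldsymbol k_a=0$.

By injectivity once more, that value is fixed by the usual cutoff:

$$
R_N=\Big(\frac\alpha\pi\Big)^{3/2}\int_{|\boldsymbol p|<\Lambda}d^3p\;e^{-\alpha p^2}=\rho(\alpha\Lambda^2). \tag{12}
$$

Conversely, this $R_N$ is invariant and matches the cutoff. It makes Eq. (11) converge because $\rho=O(\alpha^{3/2})$ at small $\alpha$.

Properties 1 and 2 are proved in Appendix A. Absolute convergence allows us to shift and reflect $(\omega_n,\boldsymbol p)$, and $g_N$ is symmetric in its arguments, which gives property 3. We derive property 4 next.

### D. Chiral symmetry and the meson vertices

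Consider the Euclidean Dirac operator $\mathbb D=\gamma_\mu(\partial_\mu-iv_\mu-i\gamma_5a_\mu)+\Phi$, with $\Phi=\sigma+i\gamma_5\pi$ and Hermitian flavor matrices $v_\mu,a_\mu,\sigma,\pi$. We insert the kernel (8) in the standard proper time action [16]:

$$
\Gamma=\frac12\int_0^\infty\frac{d\alpha}{\alpha}\,\rho(\alpha\Lambda^2)\,
\operatorname{Tr}\Big[e^{-\alpha\mathbb D^\dagger\mathbb D}-e^{\alpha\partial^2}\Big]. \tag{13}
$$

The trace is $O(1/\alpha)$ per unit volume at small $\alpha$, so the integral converges there. A local chiral transformation acts as $\mathbb D\to\tilde U\mathbb DU^\dagger$ with $U$ and $\tilde U$ unitary. It therefore leaves $\Gamma$ unchanged, and the vector and axial Ward identities hold. Imaginary chemical potentials are a constant diagonal $v_4$. The identities extend to real chemical potentials by analyticity.

When this constant $v_4$ is the only vector field, $\gamma_\mu\Phi=\Phi^\dagger\gamma_\mu$ gives

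$$
\mathbb D^\dagger\mathbb D=-\nabla^2+M^2+Y,\qquad Y=\Phi^\dagger\Phi-M^2-\gamma_\mu[\nabla_\mu,\Phi], \tag{14}
$$

where $\nabla=\partial-iv$. With $H_0=-\nabla^2+M^2$, the term of order $N$ in $Y$ of Eq. (13) is

$$
\frac{(-1)^N}{2N}\int d^N\alpha\;\rho(\alpha\Lambda^2)\,\operatorname{Tr}\big[e^{-\alpha_1H_0}Y\cdots e^{-\alpha_NH_0}Y\big].
$$

The operator $Y$ does not involve the loop momentum. Every meson vertex generated by $\Gamma$ is therefore a combination of the scalar integrals defined by Eq. (9), with polynomial coefficients.

For the two-point function, the term $\delta\Phi^\dagger\delta\Phi$ in $Y$ gives $A_i+A_j$. The Dirac trace of the square of the linear part of $Y$ gives $4[(M_i\pm M_j)^2-\lambda^2+k^2]$, which multiplies $B_0$. The result is Eq. (2) with $\mathcal A=A$.

If $\Phi$ depends only on time, $\mathbb D^\dagger\mathbb D$ is $\boldsymbol p^2$ plus an operator independent of $\boldsymbol p$. By Eq. (12), $\Gamma$ per unit volume is then $-\int_{|\boldsymbol p|<\Lambda}\frac{d^3p}{(2\pi)^3}\ln|\det\mathbb D_{\boldsymbol p}|$, up to a field-independent term. The gap equations, the masses and widths of mesons at rest, and hence the existing parameter sets all carry over unchanged.

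As usual, Eq. (13) concerns the modulus of the determinant. We do not modify its phase, which contains the anomalous vertices.

## III. The in-medium two fermion, one loop integral

### A. Reduction to a slab

For $N\le3$ we can place all $\boldsymbol k_a$ in the plane $p_z=0$. Appendix A shows that Eq. (9) is then equivalent to a weight on $p_z$ alone:

$$
I_N=16\pi^2T\sum_n\int\frac{d^3p}{(2\pi)^3}\,W(p_z)\prod_a\frac1{D_a},\qquad
W(z)=\theta(\Lambda-|z|)-\Lambda\,\delta(\Lambda-|z|), \tag{15}
$$

where $p_z$ is integrated first. One integrates over the slab $|p_z|<\Lambda$ after subtracting the value of the integrand on its faces. The external momenta are parallel to the slab, so shifting by them does not move its boundary. The same formula holds for any $N$ when the external 3-momenta are coplanar.

The Matsubara sum puts each line $a$ on shell in turn. For the other lines $b$ we define $\boldsymbol K_b=\boldsymbol k_b-\boldsymbol k_a$, $\lambda_b=k_{b0}-k_{a0}+\mu_a-\mu_b$ and

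$$
d_b=K_b^2+M_b^2-M_a^2-\lambda_b^2+2\eta\lambda_bE_a,\qquad
S_b(z)=d_b\sqrt{1-\frac{4K_b^2(p^2-z^2)}{d_b^2}}, \tag{16}
$$

with $E_a=\sqrt{p^2+M_a^2}$ and the principal square root. For $\operatorname{Im}\lambda_b\ne0$, Appendix B gives

$$
I_N=2\sum_a\sum_{\eta=\pm1}\int_0^\infty dp\,\frac{p}{E_a}\,\mathcal F_\eta[E_a,\mu_a]
\Big\{\int_0^h dz\,G_N(z)-\Lambda\,\theta(p-\Lambda)\,G_N(\Lambda)\Big\}. \tag{17}
$$

Here $h=\min(p,\Lambda)$, and $G_N(z)$ is the average of $\prod_{b\ne a}(d_b-2\boldsymbol p\cdot\boldsymbol K_b)^{-1}$ over the circle $|\boldsymbol p|=p$, $p_z=z$. For $N=1$ we have $G_1=1$, the braces vanish for $p>\Lambda$, and Eq. (3) is recovered.

### B. Practical implementation

#### 1. General external momentum

For two lines $G_2=1/S(z)$, whose primitive is $\operatorname{artanh}[2kz/S(z)]/(2k)$. Therefore

$$
B_0=\mathcal B[M_i,M_j,\mu_i,\lambda]+\mathcal B[M_j,M_i,\mu_j,-\lambda], \tag{18}
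$$

$$
\mathcal B[M,M',\mu,\lambda]=\frac1k\sum_{\eta=\pm1}\Big\{\int_0^\Lambda dp\,\frac pE\,\mathcal F_\eta\operatorname{artanh}\frac{2kp}{d}
+\int_\Lambda^\infty dp\,\frac pE\,\mathcal F_\eta\,\big(\operatorname{artanh}y-y\big)\Big\}, \tag{19}
$$

where

$$
d=k^2+M'^2-M^2-\lambda^2+2\eta\lambda E,\qquad
y=\frac{2k\Lambda}{d}\Big[1-\frac{4k^2(p^2-\Lambda^2)}{d^2}\Big]^{-1/2}. \tag{20}
$$

Principal branches apply for $\operatorname{Im}\lambda\neq0$, and the retarded function is the boundary value at $k_0+i0$. The same expression covers all mass orderings and all $k$.

The first integral in Eq. (19) is what one obtains by shifting each term and then imposing $p<\Lambda$. The second has an integrand that falls as $p^{-3}$. It vanishes as $k\to0$ at fixed nonreal $\lambda$, and it restores covariance at $k>0$. If one prefers to leave the thermal terms uncut, one sends $\Lambda\to\infty$ in the part proportional to $\mathcal F_\eta-1$.

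In the vacuum, property 2 and Lorentz invariance give

$$
B_0=4\int_0^\Lambda dp\,\frac{p^2\,(E_i+E_j)}{E_iE_j\,\big[(E_i+E_j)^2-k_0^2+k^2\big]}, \tag{21}
$$

which is the invariant mass cutoff of Refs. [1,11].

This provides a check of Eq. (19). Take equal masses in the vacuum, fix $m^2=k_0^2-k^2$ with $0<m<2M$, and put $d_0=2\eta mE-m^2$. On both sides of $p=\Lambda$, the coefficient of $k^2$ in the braces of Eq. (17) is $-\frac{\eta}{3m}\partial_E(h^3/d_0^2)$. Its integral over $E$ vanishes, as Eq. (21) requires. Without the second integral in Eq. (19), a surface term would remain.

#### 2. The static case

For equal masses and chemical potentials, $g_2(D,D)=-g'(D)$ gives

$$
\lim_{k\to0}B_0[k_0=0,k]=\frac{\partial A}{\partial M^2}
=2\int_0^\Lambda\frac{dp}{E}\,\mathcal F-\frac{2\Lambda}{E_\Lambda}\,\mathcal F[E_\Lambda,\mu]. \tag{22}
$$

The first integral in Eq. (19) alone produces only the first term.

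In the two-flavor chiral limit, the quartic Ginzburg–Landau coefficient is proportional to $\partial A/\partial M^2$ at $M=0$. By Eq. (2), the gradient coefficient is proportional to the left side of Eq. (22). The two vanish together. The coincidence of the Lifshitz and tricritical points [8] thus holds with the homogeneous phase diagram of the 3-momentum cutoff left intact.

The static function is also analytic in the strip

$$
|\operatorname{Im}k|<\kappa_i+\kappa_j,\qquad \kappa_a=\operatorname{Re}\sqrt{M_a^2+(\pi T-i\mu_a)^2}\ \ge\ \pi T. \tag{23}
$$

To prove this, route the momenta as $\boldsymbol p+x\boldsymbol k$ and $\boldsymbol p-(1-x)\boldsymbol k$, with $x=\kappa_i/(\kappa_i+\kappa_j)$, and let $k$ become complex. The first denominator can equal $-u\le0$ only if

$$
x\,|\operatorname{Im}k|=\operatorname{Re}\sqrt{M_i^2+(\omega_n-i\mu_i)^2+p_\perp^2+u},
$$

where $p_\perp$ is the momentum transverse to $\boldsymbol k$. The quantity $2(\operatorname{Re}\sqrt Z)^2=|Z|+\operatorname{Re}Z$ is nondecreasing in $\operatorname{Re}Z$ and in $|\operatorname{Im}Z|$, so the right side is at least $\kappa_i$. The same argument applies to the second line. Inside the strip both denominators avoid the cut of $g$, and the convergence is locally uniform by Appendix A.

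The strip does not depend on $\Lambda$. Screening masses below $\kappa_i+\kappa_j$ can therefore be defined as zeros of the inverse meson propagator at imaginary $k$.

### C. The imaginary part and positivity

The two line integrand is symmetric about $\boldsymbol k$, so $W$ can be replaced by its average around that axis:

$$
w(p_\perp)=\begin{cases}1, & p_\perp<\Lambda,\\[4pt]
\dfrac2\pi\Big[\arcsin\dfrac{\Lambda}{p_\perp}-\dfrac{\Lambda}{\sqrt{p_\perp^2-\Lambda^2}}\Big], & p_\perp>\Lambda.\end{cases} \tag{24}
$$

Every process inside the sphere intersection keeps weight one. On the pair creation cut, $p_\perp$ cannot exceed the quark momentum $q$ in the rest frame of the pair. For $q<\Lambda$ the imaginary part is therefore exactly the unregularized one, including Pauli blocking, at any $k$, $T$ and $\mu$.

For $p_\perp>\Lambda$ the weight is negative. The vacuum spectral density is still nonnegative, by Eq. (21). In a medium its sign is not guaranteed for $q>\Lambda$ or on the scattering cut.

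This is unavoidable, even for weights that depend on the masses. *At $k>0$, no nonnegative weight independent of $k_0$, $T$ and $\mu$ satisfies both Eq. (21) in the vacuum and the Ward identity (4) in every state of the medium.*

Indeed, let $E_1$ and $E_2$ be the energies of the two lines. Take $T=0$, $\mu_i=E_{i\Lambda}$ and $\mu_j=E_{j\Lambda}$. Then $A_i=A_j=0$, and Eq. (4) becomes

$$
M_i\int_{|\boldsymbol p|>\Lambda}d^3p\,\frac{w}{E_1}+M_j\int_{|\boldsymbol p-\boldsymbol k|>\Lambda}d^3p\,\frac{w}{E_2}=0 . \tag{25}
$$

A nonnegative $w$ must vanish outside the sphere intersection. The vacuum cut then ends at or below $k_0=E_{i\Lambda}+E_{j\Lambda}$. But Eq. (21) requires it to extend to $\Omega_k=\sqrt{k^2+(E_{i\Lambda}+E_{j\Lambda})^2}$, which is larger.

If an application needs positivity more than Eq. (4), one can use the invariant mass cutoff as a region, $w=\theta(\Omega_k-E_1-E_2)$. This region is symmetric between the lines and is the usual sphere at $k=0$. It is Lorentz invariant in the vacuum, because the integrand of Eq. (2) is then the two-body measure $(E_1+E_2)\,d^3p/(E_1E_2)$ times a function of $(E_1+E_2)^2-k^2$ and $k_0^2-k^2$.

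## IV. The in-medium three fermion, one loop integral

For each on-shell line $a$, let $b$ and $c$ be the other two lines, and define

$$
\Delta=|\boldsymbol K_b\times\boldsymbol K_c|^2,\qquad
U^2=(d_b\boldsymbol K_c-d_c\boldsymbol K_b)^2-4p^2\Delta,\qquad
n_b=d_cK_b^2-d_b\,\boldsymbol K_b\cdot\boldsymbol K_c, \tag{26}
$$

with $n_c$ obtained by exchanging $b$ and $c$. The square of the complex vector is taken without conjugation. The circle average, derived in Appendix B, is

$$
G_3(z)=\frac{1}{U^2+4\Delta z^2}\Big[\frac{n_b}{S_b(z)}+\frac{n_c}{S_c(z)}\Big]. \tag{27}
$$

The definitions imply $K_b^2U^2-n_b^2=\Delta\,S_b(0)^2$. Differentiation then shows that $\operatorname{artanh}[2n_bz/(US_b)]/(2U)$ is a primitive of the first term, and likewise for the second. Equation (17) becomes

$$
C_0=-\sum_{a=1}^3\sum_{\eta=\pm1}\int_0^\infty dp\,\frac{p}{E_a}\,\mathcal F_\eta[E_a,\mu_a]\sum_{b\neq a}
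\Big\{\frac1U\operatorname{artanh}\frac{2n_bh}{U\,S_b(h)}
-\frac{2\Lambda\,n_b\,\theta(p-\Lambda)}{(U^2+4\Delta\Lambda^2)\,S_b(\Lambda)}\Big\}. \tag{28}
$$

The sign of $U$ is immaterial. Each inverse hyperbolic tangent is followed continuously from $z=0$ to $z=h$. If $U^2+4\Delta z^2$ vanishes on this path, the poles of the two terms in Eq. (27) cancel, and both terms are continued along the same small detour. Real external energies are reached as limits from $\operatorname{Im}\lambda_b\neq0$.

Equation (28) holds for three different masses and chemical potentials and for any angle between the external momenta. It has all the properties listed in Section II C, and it does not require parametrizing an intersection of three spheres.

## V. Meson propagation and cross sections in the NJL model

We use the $SU(3)$ model of Ref. [6], with four and six quark interactions. The slab and sphere intersection schemes share their parameters and their meson masses, so they can be compared directly.

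### A. The pion dispersion relation

In the vacuum, at $k=0$, both schemes give

$$
\Pi^P_{ud}=\frac{4N_c}{\pi^2}\int_0^\Lambda dp\,\frac{p^2E}{4E^2-k_0^2}. \tag{29}
$$

The pion pole lies where $\Pi^P_{ud}$ equals a constant fixed by the couplings and condensates. In the slab scheme $\Pi^P_{ud}$ depends only on $k_0^2-k^2$, so $k_0^2=m_\pi^2+k^2$ exactly.

In the sphere intersection scheme, Eq. (6) gives instead

$$
k_0^2=m_\pi^2+\beta k+O(k^2),\qquad
\beta=\frac{\Lambda^2E_\Lambda}{4(4E_\Lambda^2-m_\pi^2)}\Big[\int_0^\Lambda\frac{dp\;p^2E}{(4E^2-m_\pi^2)^2}\Big]^{-1}. \tag{30}
$$

Using $4E^2-m_\pi^2\ge4E^2(1-m_\pi^2/4M^2)$ in the integral, we obtain

$$
\beta\ \ge\ \beta_0\Big(1-\frac{m_\pi^2}{4M^2}\Big)^2,\qquad
\beta_0=\frac{\Lambda^2}{E_\Lambda\operatorname{arsinh}(\Lambda/M)-\Lambda}. \tag{31}
$$

The values of Ref. [6] are $\Lambda=602.3$ MeV, $M=367.6$ MeV and $m_\pi=135.0$ MeV. They give $\beta_0\simeq1.24$ GeV and $\beta>1.15$ GeV. The group velocity at $k\to0$ is $\beta/(2m_\pi)$, more than $4.2$ times the speed of light. In the chiral limit the Goldstone mode has $k_0\simeq\sqrt{\beta_0k}$ instead of $k_0=k$.

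### B. Cross sections

The slab scheme keeps the equality of the $us\to us$ and $su\to su$ cross sections. By Eq. (10) and the relation $B_0[k_0^*]=B_0[k_0]^*$, the retarded $u$-channel propagators of the two processes are complex conjugates. Their $t$-channel propagators are equal, static and real. The squared amplitudes therefore coincide for all $T$ and $\mu$.

The two schemes differ immediately above threshold. Consider $uu\to uu$ at $T>0$, away from a critical point. The exchanged mesons are static, with momenta $\sqrt{-t}$ and $\sqrt{-u}$. The scalar exchange is

$$
\mathcal D(k)=e^T\Big(\tfrac12\mathsf S^{-1}-\Pi^S[0,k]\Big)^{-1}e .
$$

Here $\mathsf S$ is the matrix of scalar couplings in the neutral sector $a=0,3,8$. In terms of the flavor generators, $e_a=(\lambda_a)_{uu}$ and $\Pi^S_{ab}=\sum_f(\lambda_a)_{ff}(\lambda_b)_{ff}\Pi^S_{ff}$ [6]. For the sphere intersection, Eq. (6) yields

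$$
\mathcal D(k)=\mathcal D(0)\,\big[1-\chi k+O(k^2)\big],\qquad
\chi=\frac{v^T(\partial_\Lambda\Pi^S)\,v}{4\,\mathcal D(0)}, \tag{32}
$$

where $v=(\tfrac12\mathsf S^{-1}-\Pi^S)^{-1}e$ at $k=0$. From Eqs. (2), (3) and (22),

$$
\partial_\Lambda\Pi^S_{ff}=\frac{N_c\Lambda^2}{\pi^2}\,\frac{\partial}{\partial M_f}\Big(\frac{M_f}{E_{f\Lambda}}\,\mathcal F[E_{f\Lambda},\mu_f]\Big)>0,
$$

since both factors in the parentheses are positive and increase with $M_f$. Thus $\chi>0$ whenever $\mathcal D(0)>0$.

Let $\delta=s-4M^2=-t-u$. In the spin and color averaged amplitude of Refs. [5,6], every term containing a pseudoscalar propagator is $O(\delta)$. The remaining terms give

$$
\overline{|\mathcal M|^2}=16M^4\Big[\mathcal D_t^2+\mathcal D_u^2-\frac1{N_c}\mathcal D_t\mathcal D_u\Big]+O(\delta), \tag{33}
$$

with $\mathcal D_t=\mathcal D(\sqrt{-t})$ and $\mathcal D_u=\mathcal D(\sqrt{-u})$. Its relative change from threshold is $-\chi(\sqrt{-t}+\sqrt{-u})+O(\delta)$.

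The cross section is the mean of Eq. (33) over $-\delta/2<t<0$, times kinematic and Pauli factors that are smooth in $s$. The mean of $\sqrt{-t}+\sqrt{-u}$ is $\tfrac43\sqrt\delta$. Hence

$$
\sigma_{\rm spheres}=\sigma_0\Big[1-\tfrac43\,\chi\sqrt{s-4M^2}+O(\delta)\Big],\qquad
\sigma_{\rm slab}=\sigma_0\,\big[1+O(\delta)\big], \tag{34}
$$

with the same threshold value $\sigma_0$. For $\mathcal D(0)>0$, the sphere intersection cross section falls from threshold with infinite slope. This fall is caused by the regulator. It is consistent with the minimum just above threshold reported in Ref. [6].

## VI. Conclusions

We have shown that the 3-momentum cutoff has exactly one Lorentz invariant extension to moving mesons within the class (5). It applies to any number of fermion lines, with unequal masses and chemical potentials. It retains the two properties for which the sphere intersection was designed, and it adds Lorentz invariance in the vacuum, the chiral Ward identities and analytic static correlators. No parameters need to be refitted. Equations (19) and (28) give $B_0$ and $C_0$ as single integrals.

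The scheme has two limitations. Its weight is negative at large transverse momentum, which Section III C shows to be forced by the symmetries. It also reproduces the cutoff thermodynamics exactly, including its known defects when $T$ or $\mu$ approaches $\Lambda$.

Our comparison of cross sections is analytic and restricted to the threshold region. Their evaluation over the full energy range, and the effect on relaxation times and transport coefficients, remain to be worked out.

## Appendix A: Properties of the regularized integrand

An integration by parts gives $\int_0^\infty d\alpha\,\rho(\alpha\Lambda^2)e^{-\alpha D}=g(D)$ for $\operatorname{Re}D>0$. Writing $\alpha_a=\alpha x_a$ in Eq. (5), we find

$$
\int d^N\alpha\,\rho(\alpha\Lambda^2)\,e^{-\sum\alpha_aD_a}
=(-1)^{N-1}\int d^Nx\;\delta\Big(1-\sum_ax_a\Big)\,g^{(N-1)}\Big(\sum_ax_aD_a\Big). \tag{A1}
$$

By the Hermite–Genocchi formula, the right side is $(-1)^{N-1}$ times the divided difference of $g$ at $D_1,\dots,D_N$. This is $g_N$. The same operation applied to $1/D$ gives $\prod_aD_a^{-1}$.

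The function $g$ is analytic off $(-\infty,0]$. Hence $g_N$ is analytic when all its arguments lie off this cut, including when some of them coincide. For large $L^2=\omega_n^2+\boldsymbol p^2$, all $D_a$ lie within $L^2/2$ of $L^2$, and Eq. (A1) gives $g_N=O(L^{-2N-3})$. The bound is uniform for real or complex parameters in compact sets, and it is summable and integrable for $N\ge1$. This proves property 1.

Next, Eq. (12) and an integration by parts in $z$ give

$$
\rho(\alpha\Lambda^2)\int d^3p\,e^{-\alpha p^2}=\int_{|\boldsymbol p|<\Lambda}d^3p\,e^{-\alpha p^2},\qquad
\rho(\alpha\Lambda^2)\int dz\,e^{-\alpha z^2}=\int dz\,W(z)\,e^{-\alpha z^2}. \tag{A2}
$$

Multiplying by $e^{-\alpha Z}$ and integrating over $\alpha$, we obtain

$$
\int d^3p\;g(p^2+Z)=\int_{|\boldsymbol p|<\Lambda}\frac{d^3p}{p^2+Z},\qquad
\int dz\;g(z^2+Z)=\int dz\,\frac{W(z)}{z^2+Z}. \tag{A3}
$$

These hold for $Z>0$, and by analyticity for all $Z\notin(-\infty,0]$.

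When all $\boldsymbol k_a=0$, the denominators have the form $D_a=p^2+Z_a$. Taking divided differences in $Z$ of the first identity proves property 2, separately for each Matsubara frequency. When the $\boldsymbol k_a$ lie in the plane $p_z=0$, we have $D_a=p_z^2+Z_a$, and the second identity gives Eq. (15).

## Appendix B: Reduction to a single integral

Let $\operatorname{Im}\lambda_b\ne0$ for every pair of lines, so that all poles in the loop energy are simple. With $\boldsymbol P=\boldsymbol p-\boldsymbol k_a$ in the term $a$, the residue theorem gives

$$
T\sum_n\prod_a\frac1{D_a}=\sum_a\sum_{\eta=\pm1}\frac{\mathcal F_\eta[E_a,\mu_a]}{4E_a}\prod_{b\neq a}\frac{1}{d_b-2\boldsymbol P\cdot\boldsymbol K_b}. \tag{B1}
$$

This expression also defines the continuation in the external energies. Each denominator equals $E_b^2-(\eta E_a-\lambda_b)^2$, where $E_b$ is the energy of line $b$. Its modulus is at least $|\operatorname{Im}\lambda_b|\,E_b$. In particular $d_b\notin[-2PK_b,2PK_b]$, which justifies the principal branches in Eqs. (16) and (19).

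At large in-plane momentum $r$, each term is $O(r^{-N})$ and its derivative with respect to $p_z^2$ is $O(r^{-N-2})$. Since $\int W\,dz=0$, each term is $O(r^{-N-2})$ after the $p_z$ integration. It is then absolutely integrable over the plane and can be shifted to its own variable $\boldsymbol P$.

A large cylinder can also be replaced by a ball of the same radius. Their difference has bounded measure $|W|\,d^3P$, and the integrand tends to zero there. Using $d^3P=P\,dP\,dz\,d\varphi$ and renaming $P$ as $p$ gives Eq. (17).

For the circle averages put $r^2=p^2-z^2$, and let $\varphi_b$ be the azimuth of $\boldsymbol K_b$. The Poisson kernel expansion reads

$$
\frac1{d_b-2rK_b\cos(\varphi-\varphi_b)}=\frac1{S_b}\sum_{m=-\infty}^{\infty}\xi_b^{|m|}e^{im(\varphi-\varphi_b)},\qquad
\xi_b=\frac{2rK_b}{d_b+S_b}, \tag{B2}
$$

where $\xi_b^2=(d_b-S_b)/(d_b+S_b)$ and $|\xi_b|<1$. The term $m=0$ gives $G_2=1/S_b$. Averaging the product of two such series gives

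$$
G_3=\frac1{S_bS_c}\,\frac{1-\xi_b^2\xi_c^2}{1-2\xi_b\xi_c\cos(\varphi_b-\varphi_c)+\xi_b^2\xi_c^2}
=\frac{d_b/S_b+d_c/S_c}{J+S_bS_c}, \tag{B3}
$$

with $J=d_bd_c-4r^2\boldsymbol K_b\cdot\boldsymbol K_c$. We multiply numerator and denominator by $J-S_bS_c$ and use

$$
J^2-S_b^2S_c^2=4r^2\,(U^2+4\Delta z^2),\qquad d_bJ-d_cS_b^2=4r^2n_b ,
$$

together with the second relation with $b$ and $c$ exchanged. This yields Eq. (27).
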